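\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{\textbf{A short proof of the one-sided Lipschitz regularity\\ of the score function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a one-page proof of St\'ephanovitch's bound on the largest eigenvalue of the Jacobian of the score, for log-H\"older perturbations of strongly log-concave measures. Replacing the perturbation by its Moreau envelope, with a time-dependent parameter, reduces the theorem to the Brascamp--Lieb bound on a covariance matrix. No concentration inequality or higher moment is needed. The constant is explicit and independent of the dimension, and the additional structural assumption of the original statement is not used.
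\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Score-based generative modeling}

A score-based generative model \citep{song} turns a data distribution $p$ into noise and then samples by running the dynamics backward. The standard noising mechanism is the Ornstein--Uhlenbeck process
\[
\mathrm dX_t=-X_t\,\mathrm dt+\sqrt2\,\mathrm dB_t,\qquad X_0\sim p .
\]
If $p_t$ is the density of $X_t$, the backward dynamics is driven by the \emph{score}
\[
s(t,x):=\nabla\log p_t(x).
\]
By Gr\"onwall's lemma, the growth of errors along backward trajectories is controlled by the time integral of the largest eigenvalue of $\nabla s$. The same integral controls the Lipschitz constant of the heat-flow transport map \citep{km,ms}. One therefore wants an upper bound on this eigenvalue that is uniform in space and integrable at $t=0$.

The main theorem of \citet[Theorem 1]{s25} provides such a bound, of order $t^{\beta/2-1}$, when $p=e^{-u+a}$ with $u$ strongly convex and $a$ H\"older of exponent $\beta$. This paper gives a simpler proof of that theorem.

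\subsection{Previous works and contributions}

The Jacobian of the score is an affine function of the covariance of $X_0$ given $X_t=x$. For $a=0$ the Brascamp--Lieb inequality bounds this covariance, and two terms of order $1/t$ cancel in the Jacobian. The difficulty is to preserve the cancellation when $a\neq0$. For Lipschitz $a$, \citet{bp} do so through a Wasserstein estimate between the conditional laws with and without $a$.

For H\"older $a$, \citet{s25} expands the difference of the two covariances into products of weighted moments. These are estimated with exponential integrability bounds and a higher-moment version of the Brascamp--Lieb inequality. The constant depends on the dimension, and one of three extra conditions is required: compact support, an upper bound on $\nabla^2u$, or boundedness of $a$. For globally H\"older $a$, \citet{s26} removes both restrictions, so we do not claim these two improvements as new. The shortest earlier argument we know is that of \citet[Lemma 14]{vd}. It measures the perturbed variance from the unperturbed mean, and then bounds exponential moments of H\"older functions under the log-concave reference measure.

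These proofs all take as reference the conditional law with $a$ deleted, so they must control the fluctuations of $a$ under that law. We change the reference measure instead. We keep in it a semiconcave function $a_\delta$ which is \emph{uniformly} close to $a$. The density ratio is then bounded pointwise, and there are no fluctuations to estimate.

The ingredients are known. The function $a_\delta$ is the envelope of \citet{moreau}, whose use for approximating uniformly continuous functions is classical \citep{ll}. The comparison of variances is that of \citet{hs}. Splitting a Lipschitz perturbation into a part absorbed by the convexity and a bounded part is known as Miclo's trick; it is carried out by Gaussian smoothing, at a cost depending on the dimension, in \citet[Lemma 2.1]{bgmz}. The closest argument to ours is in \citet{dlss}, in the lead-up to their Theorem 6.7. There a convex envelope and the Holley--Stroock lemma give a dimension-free log-Sobolev inequality for Lipschitz perturbations. Our contribution is the observation that such a splitting, applied to the conditional law with $\delta$ of order $t^{\beta/2-1}$, loses only a factor $1+O(t^{\beta/2})$. This preserves the cancellation and gives the sharp rate for every $\beta\in(0,1]$.

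\subsubsection*{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:results} states the theorem and two complements, on the size of the constant and on the smallest eigenvalue.
\item Section~\ref{sec:proof} contains the whole proof of the theorem. Its only external input is the Brascamp--Lieb covariance bound.
\item Appendix~\ref{sec:app} recalls how that bound follows from Pr\'ekopa's theorem and proves the complements.
\end{itemize}

\subsection{Preliminaries and notations}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\preceq$ for the order on symmetric matrices, and $\lambda_{\max},\lambda_{\min}$ for their extreme eigenvalues. Probability measures are identified with their densities, and $\Cov(\mu)$ is the covariance matrix of $\mu$. A function $W:\R^d\to(-\infty,+\infty]$ is \emph{$\theta$-convex} if $W-\frac\theta2\|\cdot\|^2$ is convex. For $t>0$ we set
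\begin{equation}\label{eq:tau}
\tau:=\frac{e^{-2t}}{1-e^{-2t}},\qquad\text{so that}\qquad 1+\tau=\frac1{1-e^{-2t}}\quad\text{and}\quad \tau\le\frac1{2t}.
\end{equation}

\section{Lipschitz-type regularity}\label{sec:results}

We work under a single hypothesis on the data distribution.

\begin{assumption}\label{ass}
The probability density $p$ on $\R^d$ can be written $p=e^{-u+a}$ where, for some $\alpha,K>0$ and $\beta\in(0,1]$,
\begin{enumerate}
\item $u:\R^d\to(-\infty,+\infty]$ is $\alpha$-convex,
\item $a:\R^d\to\R$ satisfies $|a(y)-a(z)|\le K\|y-z\|^\beta$ whenever $\|y-z\|\le1$.
\end{enumerate}
\end{assumption}

This is Assumption 1 of \citet{s25}, without the requirement that $u$ be $C^2$ in the interior of the support. To pass from that formulation to ours, set $u=+\infty$ outside this interior, which changes $p$ only on a null set. The support is understood to be convex. This is implicit in \citet{s25}, where the Brascamp--Lieb inequality is applied on it, and explicit in \citet{s26}. It cannot be dropped: for $p(y)\propto e^{-y^2/2}\mathbf 1_{\{1\le|y|\le2\}}$, formula \eqref{eq:jac} below gives $\partial_xs(t,0)+1\ge\tau^2$, which is of order $t^{-2}$.

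Throughout, $K_\alpha:=K+K^2/\alpha$.

\subsection{One-sided Lipschitz regularity}

\begin{theorem}[One-sided Lipschitz regularity]\label{thm}
Under Assumption~\ref{ass}, for every $t>0$,
\[
\sup_{x\in\R^d}\lambda_{\max}\big(\nabla s(t,x)\big)\le Ce^{-2t}\big(1+t^{\frac\beta2-1}\big)-1,
\]
where $C=(1\vee\alpha^{-1})\big(1+(1\vee\alpha)^{\beta/2}D\big)$ and $D=2e^{K_\alpha}$.
\end{theorem}

Section~\ref{sec:proof} is devoted to the proof. Since $C$ depends only on $\alpha,\beta,K$, the statement contains all three cases of Theorem 1 of \citet{s25}. Integrating it in time gives
\[
\int_0^\infty\sup_{x\in\R^d}\lambda_{\max}\big(\nabla s(t,x)+\Id\big)\,\mathrm dt\le C\Big(1+\frac2\beta\Big),
\]
which is the estimate used for stability and transport. With a few more lines, the exponential dependence on $K$ can be made quadratic.

\begin{proposition}[Size of the constant]\label{prop:const}
Theorem~\ref{thm} also holds with $D=1+10K_\alpha$. Conversely, let $d=1$ and $p(y)\propto\exp(-y^2/2+K|y|^\beta)$. Then, for some $c_\beta>0$ and all $t>0$,
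\[
\partial_xs(t,0)+1\ge c_\beta Ke^{-2t}\big(1+t^{\frac\beta2-1}\big),
\]
and for $\beta=1$ we also have $\partial_xs(t,0)+1\ge K^2e^{-2t}$.
\end{proposition}

We prove this in Section~\ref{sec:const}. The dependence on time is thus optimal. For $\beta=1$ so is the order $K^2$, which already appears in \citet{bp}.

\subsection{Lipschitz regularity}

When the curvature of $u$ is bounded above, the mirror image of the argument controls the smallest eigenvalue.

\begin{corollary}[Lipschitz regularity]\label{cor}
Suppose that Assumption~\ref{ass} holds, that $u$ is finite, and that $u-\frac A2\|\cdot\|^2$ is concave. Then, for some $C'$ depending only on $\alpha,\beta,K,A$ and for every $t>0$,
\[
\sup_{x\in\R^d}\|\nabla s(t,x)+\Id\|\le C'e^{-2t}\big(1+t^{\frac\beta2-1}\big).
\]
\end{corollary}

The argument is given in Section~\ref{sec:cor}. It recovers, with a dimension-free constant, the estimate established in the proof of Corollary 2 of \citet{s25}.

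\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\subsection{Preliminaries}

Fix $t>0$ and $x\in\R^d$. We start with the standard formula for the Jacobian. The variable $X_t$ has the law of $e^{-t}X_0+\sqrt{1-e^{-2t}}\,Z$, with $Z$ an independent standard Gaussian vector. Expanding the square in the Gaussian kernel gives
\[
p_t(x)=c_t\,e^{-\frac{1+\tau}2\|x\|^2}\int e^{-V(y)+a(y)}\,\mathrm dy,
\qquad
V(y):=u(y)+\frac\tau2\|y\|^2-\sqrt{\tau(1+\tau)}\,\langle x,y\rangle,
\]
where $c_t$ does not depend on $x$. Let $p^{t,x}$ be the probability density proportional to $e^{-V+a}$. The Hessian of a log-Laplace transform is the covariance of the tilted measure, so
\begin{equation}\label{eq:jac}
\nabla s(t,x)+\Id=\tau(1+\tau)\,\Cov(p^{t,x})-\tau\,\Id .
\end{equation}
Differentiation under the integral is justified by the factor $e^{-\tau\|y\|^2/2}$. Whatever $x$ is, the potential $V$ is $\kappa$-convex with
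\[
\kappa:=\alpha+\tau .
\]

\subsection{Covariance of log-concave measures}

We use the following classical bound. Section~\ref{sec:bl} recalls a derivation that needs no smoothness of $W$.

\begin{proposition}[\citealp{bl}]\label{prop:bl}
If $\nu\propto e^{-W}$ is a probability density and $W$ is $\theta$-convex with $\theta>0$, then $\Cov(\nu)\preceq\theta^{-1}\Id$.
\end{proposition}

\subsection{Stability of the covariance}

\begin{lemma}\label{lem}
Let $\mu\propto e^{-V+a}$ be a probability density with $V$ $\kappa$-convex. Suppose that, for some $M\ge0$ and $0<\delta<\kappa$,
\begin{equation}\label{eq:quad}
|a(y)-a(z)|\le M+\frac\delta2\|y-z\|^2\qquad\text{for all }y,z\in\R^d .
\end{equation}
Then $\Cov(\mu)\preceq\dfrac{e^M}{\kappa-\delta}\,\Id$.
\end{lemma}

\begin{proof}
Define
\[
a_\delta(y):=\inf_{z\in\R^d}\Big\{a(z)+\frac\delta2\|y-z\|^2\Big\}.
\]
Taking $z=y$ gives $a_\delta\le a$, and \eqref{eq:quad} gives $a_\delta\ge a-M$. Hence the probability density $\nu\propto e^{-V+a_\delta}$ is well defined, and
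\[
\mu=e^{a-a_\delta}\,\frac{\int e^{-V+a_\delta}}{\int e^{-V+a}}\;\nu\le e^M\nu .
\]
The function $a_\delta-\frac\delta2\|\cdot\|^2$ is an infimum of affine functions, so it is concave. Therefore $V-a_\delta$ is $(\kappa-\delta)$-convex, and Proposition~\ref{prop:bl} applies to $\nu$. Let $m$ be the mean of $\nu$ and $h$ a unit vector. Since a variance is at most the second moment about any point,
\begin{equation}\label{eq:hs}
h^\top\Cov(\mu)h\le\int\langle h,y-m\rangle^2\,\mathrm d\mu(y)\le e^M\int\langle h,y-m\rangle^2\,\mathrm d\nu(y)\le\frac{e^M}{\kappa-\delta}.\qedhere
\end{equation}
\end{proof}

\subsection{Final estimate on the largest eigenvalue}\label{sec:final}

We check \eqref{eq:quad} at the length scale of $p^{t,x}$. Set
\[
\rho:=\sqrt{\alpha/\kappa}\le1,\qquad \eta:=\rho^\beta\le1 .
\]
Cut the segment $[y,z]$ into at most $1+\|y-z\|/\rho$ pieces of length at most $\rho$. The H\"older condition, followed by the inequality $Kq\le K^2/\alpha+\alpha q^2/4$ with $q=\|y-z\|/\rho$, gives
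\[
|a(y)-a(z)|\le K\eta\Big(1+\frac{\|y-z\|}\rho\Big)\le K_\alpha\eta+\frac{\kappa\eta}4\|y-z\|^2 .
\]
So \eqref{eq:quad} holds with $M=K_\alpha\eta$ and $\delta=\kappa\eta/2$. Since $\eta\le1$, we have $e^{K_\alpha\eta}\le1+(e^{K_\alpha}-1)\eta$ and $(1-\eta/2)^{-1}\le1+\eta$. Lemma~\ref{lem} then yields
\begin{equation}\label{eq:cov}
\lambda_{\max}\big(\Cov(p^{t,x})\big)\le\frac{e^{K_\alpha\eta}}{\kappa(1-\eta/2)}\le\frac{1+D\eta}{\kappa}.
\end{equation}
Insert this in \eqref{eq:jac}. As $1+\tau-\kappa=1-\alpha$, the singular terms cancel:
\begin{equation}\label{eq:main}
\lambda_{\max}\big(\nabla s(t,x)\big)+1\le\frac\tau\kappa\Big(1-\alpha+D(1+\tau)\eta\Big)\le\frac\tau\kappa\Big(1+D(1+\tau)\eta\Big).
\end{equation}
Finally, $\kappa\ge(1\wedge\alpha)(1+\tau)$ and \eqref{eq:tau} give
\begin{equation}\label{eq:time}
\frac\tau\kappa\le(1\vee\alpha^{-1})e^{-2t},
\qquad
(1+\tau)\eta\le(1\vee\alpha)^{\frac\beta2}(1+\tau)^{1-\frac\beta2}\le(1\vee\alpha)^{\frac\beta2}\big(1+t^{\frac\beta2-1}\big).
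\end{equation}
Substituting \eqref{eq:time} in \eqref{eq:main} proves Theorem~\ref{thm}. \qed

\appendix

\section{Additional proofs}\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:bl}}\label{sec:bl}

The argument is standard. It uses the theorem of \citet{prekopa}: if $F:\R^d\times\R^d\to[0,\infty)$ is log-concave, then so is $\xi\mapsto\int F(\xi,y)\,\mathrm dy$.

\begin{proof}
A proper convex function has an affine minorant, so $W$ grows at least quadratically. Hence $\Lambda(\xi):=\log\int e^{\langle\xi,y\rangle}\,\mathrm d\nu(y)$ is finite and smooth. The function
\[
(\xi,y)\longmapsto W(y)-\langle\xi,y\rangle+\frac{\|\xi\|^2}{2\theta}=\Big(W(y)-\frac\theta2\|y\|^2\Big)+\frac{\|\xi-\theta y\|^2}{2\theta}
\]
is jointly convex. By Pr\'ekopa's theorem, $\Lambda(\xi)-\|\xi\|^2/(2\theta)$ is concave. Its Hessian at $0$ is $\Cov(\nu)-\theta^{-1}\Id$, which is therefore negative semidefinite.
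\end{proof}

The same concave function lies below its tangent at $0$. With $m$ the mean of $\nu$, this reads
\begin{equation}\label{eq:subg}
\int e^{\langle\xi,y-m\rangle}\,\mathrm d\nu(y)\le e^{\|\xi\|^2/(2\theta)}\qquad\text{for all }\xi\in\R^d .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:const}}\label{sec:const}

\begin{proof}
\textbf{Upper bound.} In the proof of Lemma~\ref{lem}, put $f(y)=\sqrt{\kappa-\delta}\,\langle h,y-m\rangle$. By \eqref{eq:subg}, $\int e^{\ell f}\,\mathrm d\nu\le e^{\ell^2/2}$ for every real $\ell$. Averaging over $\ell\sim\mathcal N(0,1/2)$ gives $\int e^{f^2/4}\,\mathrm d\nu\le\sqrt2$. Jensen's inequality and $\mu\le e^M\nu$ then give
\[
\int f^2\,\mathrm d\mu\le4\log\int e^{f^2/4}\,\mathrm d\mu\le4M+2\log2 .
\]
For $M\ge1/2$ this is at most $1+5M$. For $M\le1/2$, \eqref{eq:hs} gives $\int f^2\,\mathrm d\mu\le e^M\le1+5M$. So Lemma~\ref{lem} holds with $1+5M$ in place of $e^M$. Since
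\[
(1+5K_\alpha\eta)(1+\eta)\le1+(1+10K_\alpha)\eta,
\]
inequality \eqref{eq:cov} holds with $D=1+10K_\alpha$, and the rest of the proof is unchanged.

\textbf{Lower bound.} Here $\alpha=1$, $\kappa=1+\tau$, and $Y\sim p^{t,0}$ has an even density proportional to $\exp(-\kappa y^2/2+K|y|^\beta)$. Integration by parts gives $\kappa\,\E Y^2=1+K\beta\,\E|Y|^\beta$. Hence, by \eqref{eq:jac},
\[
\partial_xs(t,0)+1=\tau K\beta\,\E|Y|^\beta .
\]
Both $|y|^\beta$ and $e^{K|y|^\beta}$ increase with $|y|$, so they are positively correlated under $\mathcal N(0,1/\kappa)$. Thus $\E|Y|^\beta\ge\kappa^{-\beta/2}\,\E|G|^\beta$ with $G\sim\mathcal N(0,1)$. The first claim follows, because $\tau=e^{-2t}\kappa$ and $\kappa\ge1\vee(2t)^{-1}$.

If $\beta=1$, then $|Y|$ has the law $\mathcal N(K/\kappa,1/\kappa)$ conditioned to be positive. So $\E|Y|\ge K/\kappa$, which gives the second claim.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}\label{sec:cor}

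\begin{proof}
By Theorem~\ref{thm}, only the smallest eigenvalue remains to be bounded. Keep $M=K_\alpha\eta$ and $\delta=\kappa\eta/2$ from Section~\ref{sec:final}, and use the upper envelope
\[
a^\delta(y):=\sup_{z\in\R^d}\Big\{a(z)-\frac\delta2\|y-z\|^2\Big\}.
\]
It satisfies $a\le a^\delta\le a+M$, and $a^\delta+\frac\delta2\|\cdot\|^2$ is convex. Let $\nu\propto e^{-V+a^\delta}$. Then $\nu\le e^Mp^{t,x}$, so $\Cov(\nu)\preceq e^M\Cov(p^{t,x})$ as in \eqref{eq:hs}.

Put $L=A+\tau+\delta$. The function $g=\frac L2\|\cdot\|^2-V+a^\delta$ is convex, and the substitution $y=z+\xi/L$ gives
\[
e^{-\|\xi\|^2/(2L)}\int e^{\langle\xi,y\rangle-V(y)+a^\delta(y)}\,\mathrm dy=\int e^{g(z+\xi/L)}e^{-L\|z\|^2/2}\,\mathrm dz .
\]
By H\"older's inequality the right-hand side is log-convex in $\xi$. Taking the Hessian of its logarithm at $0$ yields the Cram\'er--Rao bound $\Cov(\nu)\succeq L^{-1}\Id$. Since $A\ge\alpha$, we have $L\le(A+\tau)e^\eta$, and therefore
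\[
\lambda_{\min}\big(\Cov(p^{t,x})\big)\ge\frac{e^{-(K_\alpha+1)\eta}}{A+\tau}\ge\frac{1-(K_\alpha+1)\eta}{A+\tau}.
\]
Inserting this in \eqref{eq:jac}, we obtain
\[
\lambda_{\min}\big(\nabla s(t,x)\big)+1\ge\frac{\tau}{A+\tau}\Big(1-A-(K_\alpha+1)(1+\tau)\eta\Big)\ge-\frac\tau\kappa\Big(A+(K_\alpha+1)(1+\tau)\eta\Big),
\]
and \eqref{eq:time} completes the proof.
\end{proof}

\end{document}
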